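\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof that the infinite tree embeds into every non super-reflexive Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F. Baudier's theorem that the infinite binary tree
embeds metrically into every non super-reflexive Banach space. The embedding is
a plain sum of vectors along the branches. It requires no gluing of partial
embeddings and no Schauder decomposition, and its distortion is at most $64$.
Starting from a sharper form of James' theorem, the same argument gives
distortion $3+\varepsilon$ for every locally finite tree.
\end{abstract}

\maketitle
\markboth{The infinite tree in non super-reflexive spaces}{The infinite tree in non super-reflexive spaces}

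\section{Introduction and Notation}

We begin with the notation and with the classical facts that will be used.

Banach spaces are regarded as real spaces. The closed unit ball of $X$ is $B_X$
and its dual is $X^*$. If $E$ is a closed subspace of $X$ and $x\in X$, we write
$\|x\|_{X/E}=\inf_{e\in E}\|x+e\|$. A metric space $(M,d)$ {\it embeds into $X$
with distortion at most $C$} if there is a map $f:M\to X$ such that
$$\frac1C\,d(s,t)\le\|f(t)-f(s)\|\le d(s,t)\qquad\text{for all }s,t\in M.$$

Let $T=\bigcup_{n\ge0}\{-1,1\}^n$ be the infinite binary tree, with root
$\varnothing$. The length of a node $t$ is $|t|$, and $T_n$ is the set of nodes
of length at most $n$. We write $s\le t$ when $t$ extends $s$, and we then call
$(s,t]=\{u\in T:\ s<u\le t\}$ a {\it segment}. If $\delta$ is the greatest common
ancestor of two nodes $s$ and $t$, their hyperbolic distance is
$$\rho(s,t)=|s|+|t|-2|\delta|=\#(\delta,s]+\#(\delta,t].$$

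For subsets $A,B$ of a totally ordered set, $A\prec B$ means that every element
of $A$ strictly precedes every element of $B$; either set may be empty. We order
$T$ lexicographically: $s\prec t$ if $s<t$, or if $s$ has the entry $-1$ and $t$
the entry $1$ at the first place where they differ. Then
\begin{equation}\label{order}
s\prec t\quad\Longrightarrow\quad(\delta,s]\prec(\delta,t].
\end{equation}
Indeed, either $(\delta,s]$ is empty, or its nodes all extend $(\delta,-1)$ while
those of $(\delta,t]$ all extend $(\delta,1)$.

\medskip
By a theorem of Bourgain \cite{B}, the non super-reflexive spaces are exactly
those into which the $T_n$'s embed with uniformly bounded distortion. Baudier
\cite[Theorem 1.1]{Ba} showed that the whole tree $T$ embeds into such a space,
with distortion at most $216/\theta$ for any $0<\theta<1$. This is the result
that we reprove.

\begin{thm}\label{main}
If a Banach space $X$ is not super-reflexive, then $(T,\rho)$ embeds into $X$
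with distortion at most $64$.
\end{thm}

The proof in \cite{Ba} (see also \cite{Ba2}) builds a finite dimensional
decomposition by Mazur's technique, embeds a finite tree into each summand, and
glues these embeddings by convex combinations. Both Lipschitz estimates are then
checked case by case. The embeddability of $T$ also follows from Bourgain's
theorem and Ostrovskii's finite determination theorem \cite{O1}. Catrina and
Ostrovskii \cite{CO} simplified the proof of the latter, by gluing along
logarithmic spirals and extracting Brunel--Sucheston subsequences.

The proof below involves no gluing, no projections and no extraction of
subsequences. Like the proofs in \cite{B} and \cite{Ba}, it starts from the
following theorem (see \cite{J2,J3}).

\begin{thm}[James]\label{james}
Suppose that $X$ is not super-reflexive. For all $0<\theta<1$ and $m\ge1$ there
are $x_1,\dots,x_m\in B_X$ and $x_1^*,\dots,x_m^*\in B_{X^*}$ such that
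$$x_k^*(x_j)=\theta\ \text{ if }k\le j,\qquad x_k^*(x_j)=0\ \text{ if }k>j.$$
\end{thm}

We also use the standard fact that if $X$ is not super-reflexive and $E\subset X$
is finite dimensional, then $X/E$ is not super-reflexive. (A space is
super-reflexive exactly when all its ultrapowers are reflexive, and an ultrapower
of $X\simeq E\oplus X/E$ is isomorphic to the direct sum of $E$ and an ultrapower
of $X/E$.)

\section{Embedding of the infinite tree}

Bourgain embeds $T_n$ by placing the vectors of Theorem \ref{james} on the nodes,
in an order with the property (\ref{order}), and adding them along the branches.
The difficulty with $T$ is that James' theorem supplies only finitely many
vectors at a time.

We keep Bourgain's formula, cut $T$ into finite layers of doubling height, and
choose the vectors of each layer in the quotient of $X$ by the span of all the
earlier ones. Two observations then suffice. The two deepest layers met by a path
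contain a fixed proportion of it, and the quotients allow us to ignore all the
other layers.

Two earlier constructions are close to this one. Baudier, Kalton and Lancien
\cite[end of Section 2]{BKL} sum vectors over layers of geometrically growing
height to embed the countably branching tree, under a hypothesis on the Szlenk
index. Ostrovskii \cite[Section 2.4]{O1} embeds a half-line as a polygonal line
whose successive directions are far from the span of the preceding ones, and
estimates it on its last two pieces. Our argument can be seen as a version of
this last device for the tree, with a James sequence in place of each direction.

The following lemma is Bourgain's estimate, carried out in a quotient.

\begin{lem}\label{layer}
Let $X$ be non super-reflexive, $E$ a finite dimensional subspace of $X$, and $L$
a finite totally ordered set. There is a family $(x_u)_{u\in L}$ in $B_X$ such
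that, for all subsets $A\prec B$ of $L$,
$$\#A+\#B\le4\,\Big\|\sum_{u\in B}x_u-\sum_{u\in A}x_u\Big\|_{X/E}.$$
\end{lem}

\begin{proof}
Identify $L$ with $\{1,\dots,m\}$ and apply Theorem \ref{james} to $X/E$ with
some $\theta>\frac34$. After multiplication by $\frac{3}{4\theta}$ the vectors
have norm less than $1$, so they lift to $B_X$. We obtain $x_1,\dots,x_m\in B_X$,
and functionals $x_1^*,\dots,x_m^*\in B_{X^*}$ vanishing on $E$, such that
$x_k^*(x_j)$ equals $\frac34$ if $k\le j$ and $0$ otherwise. Put $x_{m+1}^*=0$.

Given $A\prec B$, choose $k\in\{1,\dots,m+1\}$ with $A\subset\{j:j<k\}$ and
$B\subset\{j:j\ge k\}$. The functional $2x_k^*-x_1^*$ has norm at most $3$ and
vanishes on $E$. Its value at $x_j$ is $\frac34$ for $j\in B$ and $-\frac34$ for
$j\in A$. So its value at $\sum_{j\in B}x_j-\sum_{j\in A}x_j$ is
$\frac34(\#A+\#B)$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
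For $n\ge0$, let $L_n=\{u\in T:\ 2^n\le|u|<2^{n+1}\}$, ordered by $\prec$.
Successively for $n=0,1,2,\dots$, choose $(x_u)_{u\in L_n}$ by applying Lemma
\ref{layer} to $L_n$ and
$$E_n={\rm Span}\{x_u:\ u\in L_0\cup\dots\cup L_{n-1}\}\qquad(E_0=\{0\}).$$
Define
$$f(t)=\sum_{\varnothing<u\le t}x_u\qquad(t\in T).$$

Fix $s\prec t$, with greatest common ancestor $\delta$. Put $A=(\delta,s]$,
$B=(\delta,t]$ and
$$v=f(t)-f(s)=\sum_{u\in B}x_u-\sum_{u\in A}x_u.$$
There are $\rho(s,t)$ terms, so $\|v\|\le\rho(s,t)$.

For the lower bound, let $n\ge1$ be minimal with
$A\cup B\subset L_0\cup\dots\cup L_n$. Write $v=v_0+\dots+v_n$, where $v_i$
collects the terms with $u\in L_i$, and let $d_i$ be the number of these terms.
By (\ref{order}) we have $A\cap L_i\prec B\cap L_i$, so the choice of the $x_u$
gives
$$\|v_i\|\le d_i\le4\|v_i\|_{X/E_i}.$$
Now $v_n\equiv v$ modulo $E_n$, and $v_{n-1}\equiv v-v_n$ modulo $E_{n-1}$.
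Therefore
\begin{equation}\label{two}
d_n\le4\|v\|\qquad\text{and}\qquad d_{n-1}\le4(\|v\|+d_n)\le20\|v\|.
\end{equation}

The remaining layers satisfy
\begin{equation}\label{rest}
\sum_{i<n-1}d_i\le2d_{n-1}.
\end{equation}
Indeed, each of $A$ and $B$ has at most one node of each length, so the left side
is at most $2\cdot2^{n-1}$. If it is not zero, then $n\ge2$ and
$|\delta|<2^{n-1}$. By the minimality of $n$, one of the segments $A,B$ meets
$L_n$. This segment crosses the whole layer $L_{n-1}$, so $d_{n-1}\ge2^{n-1}$.

From (\ref{rest}) and (\ref{two}) we conclude that
\[
\rho(s,t)=d_0+\dots+d_n\le3d_{n-1}+d_n\le64\,\|f(t)-f(s)\|.\qedhere
\]
\end{proof}

We recover the characterization stated in \cite{Ba}.

\begin{cor}
The tree $(T,\rho)$ embeds into a Banach space $X$ exactly when $X$ fails to be
super-reflexive.
\end{cor}

\begin{proof}
One implication is Theorem \ref{main}. For the other, restrict an embedding of
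$T$ to the $T_n$'s and apply Bourgain's theorem \cite{B}.
\end{proof}

\section{Embedding of locally finite trees with low distortion}

This section is not needed for Theorem \ref{main}. It shows that the same proof
gives a much smaller distortion if Theorem \ref{james} is replaced by the
following deeper result of James \cite{J1} and Sch\"affer and Sundaresan
\cite{SS}. (See \cite[Section 2.1]{O2}, where it is stated for arbitrary real
coefficients.)

\begin{thm}[James--Sch\"affer--Sundaresan]\label{jss}
Suppose that $X$ is not super-reflexive. For all $0<\alpha<1$ and $m\ge1$ there
are $x_1,\dots,x_m\in B_X$ such that, for all subsets $A\prec B$ of
$\{1,\dots,m\}$,
$$\Big\|\sum_{j\in B}x_j-\sum_{j\in A}x_j\Big\|\ge\alpha\,(\#A+\#B).$$
\end{thm}

By a {\it locally finite tree} we mean a connected graph without cycles whose
vertices have finite degree, equipped with its graph distance $\rho$.

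\begin{thm}\label{three}
Let $X$ be non super-reflexive and let $\varepsilon>0$. Every locally finite tree
embeds into $X$ with distortion at most $3+\varepsilon$.
\end{thm}

\begin{proof}
Fix $c>1$ and an integer $K\ge2$. Apply Theorem \ref{jss} to $X/E$ with
$\alpha>\frac1c$, multiply the vectors by $\frac1{c\alpha}<1$, and lift them to
$B_X$. This proves Lemma \ref{layer} with $c$ in place of $4$.

Choose a root and number the children of each vertex. The vertices become finite
sequences of integers, and (\ref{order}) holds for their lexicographic order.
Repeat the proof of Theorem \ref{main} with the finite layers
$L_n=\{u:\ K^n\le|u|<K^{n+1}\}$. Again $\|v\|\le\rho(s,t)$, and (\ref{two})
becomes
$$d_n\le c\|v\|\qquad\text{and}\qquad d_{n-1}\le c(1+c)\|v\|.$$
The left side of (\ref{rest}) is at most $2K^{n-1}$, and if it is not zero then
$d_{n-1}\ge(K-1)K^{n-1}$. So it is at most $\frac2{K-1}d_{n-1}$, and
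$$\rho(s,t)\le\Big(\frac{K+1}{K-1}\,c(1+c)+c\Big)\|v\|.$$
This constant tends to $3$ as $c\to1$ and $K\to\infty$.
\end{proof}

The constant $3+\varepsilon$ is the best that we know of for $T$, but it is not
new. It can also be obtained by combining Theorem \ref{jss} with the finite
determination theorem of Catrina and Ostrovskii \cite{CO}. Their method applies
to all locally finite metric spaces, whereas ours relies on the tree structure.

\end{document}
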